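\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title{The Bieri--Strebel theorem fails for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a finitely presented pro-$p$ group $G$ such that $G'$ is nilpotent of class two and $G/G''$ is not finitely presented. Thus the theorem of Bieri and Strebel on metabelian quotients has no pro-$p$ version. We find its replacement for metabelian pro-$p$ groups $M$ that have at most three generators or Krull dimension at most one: $M$ is a quotient of a finitely presented pro-$p$ group without non-abelian free pro-$p$ subgroups if and only if its open subgroups satisfy Wilson's inequality $d(U) \leq c[M:U]^{1/2}$. The Bieri--Strebel theorem also fails for Lie algebras over every field. Finally we show that the automorphism group of a free pro-$p$ group of rank two is incoherent for every $p$.
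\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. When we deal with pro-$p$ groups, subgroups are closed, homomorphisms are continuous and generation is topological. We write $d(G)$ for the least number of generators of $G$, $G'$ and $G''$ for its first two derived subgroups and $\gamma_i(G)$ for the terms of its lower central series. A pro-$p$ group $G$ is finitely presented precisely when $H_1(G,\F_p)$ and $H_2(G,\F_p)$ are finite.

Bieri and Strebel proved in \cite{B-S} that if a finitely presented abstract group has no non-abelian free subgroups, then all its metabelian quotients are finitely presented. They deduced this from a criterion for a metabelian group to be finitely presented. King found a pro-$p$ version of the criterion in \cite{King}. Whether the theorem itself holds for pro-$p$ groups remained open, see \cite{Ko} and the survey \cite{K-V}. We show that it fails, even for soluble groups.

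\begin{theorem} \label{counter}
For every prime $p$ there is a finitely presented pro-$p$ group $G$ with $d(G)=2$ such that $G'$ is nilpotent of class two and $G/G''$ is not finitely presented.
\end{theorem}

Both the number of generators and the derived length are the least possible. Note that $G''$ is not finitely generated as a normal subgroup of $G$. By contrast, it follows from \cite{B-S} that a finitely presented abstract group whose derived subgroup is nilpotent of class two satisfies the maximal condition on normal subgroups.

It is natural to ask which metabelian pro-$p$ groups do occur as quotients. Wilson proved in \cite{W} that in a finitely presented soluble pro-$p$ group $G$ the open subgroups satisfy $d(U) \leq c[G:U]^{1/2}$ for some constant $c$, and that the kernel of every epimorphism $G \to \Z_p$ is finitely generated. By a theorem of Zelmanov \cite{Z}, solubility can be weakened here to the absence of non-abelian free pro-$p$ subgroups. We prove a converse. For a finitely generated metabelian pro-$p$ group $M$ let $\kappa(M)$ be the Krull dimension of the $\F_p[[M/M']]$-module $M'/(M')^p$.

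\begin{theorem} \label{main}
Let $M$ be a finitely generated metabelian pro-$p$ group. Suppose that $\kappa(M) \leq 1$ or that $M/M'$ has torsion-free rank at most $3$. Then the following conditions are equivalent:

1) $M$ is a quotient of a finitely presented pro-$p$ group without non-abelian free pro-$p$ subgroups;

2) there is a constant $c$ such that $d(U) \leq c[M:U]^{1/2}$ for every open subgroup $U$ of $M$;

3) $\kappa(M) \leq 1$ and every normal subgroup $N$ of $M$ with $M/N \simeq \Z_p$ is finitely generated;

4) $M \simeq G/G''$ for a finitely presented pro-$p$ group $G$ such that $G'$ is nilpotent of class at most two.
\end{theorem}

In particular this settles the question for all $M$ with $d(M) \leq 3$. The implications $1) \Rightarrow 2) \Rightarrow 3)$ are essentially due to Wilson and Zelmanov, and the new part is $3) \Rightarrow 4)$. For odd $p$ King observed that the group
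$$\F_p[[Q]]/(x+x^{-1}+y+y^{-1}-4) \rtimes Q, \quad \hbox{where } Q = \langle x,y \rangle \simeq \Z_p^2,$$
satisfies 3) and is not finitely presented, see \cite[Section 6.3]{B-K}. By Theorem \ref{main} it is nevertheless the largest metabelian quotient of a finitely presented soluble pro-$p$ group. We do not know the right criterion when $\kappa(M) \geq 2$ and $M/M'$ has rank at least $4$.

Finitely presented metabelian Lie algebras were classified by Bryant and Groves in \cite{B-G1}, \cite{B-G2}, and centre-by-metabelian ones were studied in \cite{B-G3}. For Lie algebras our method gives a counterexample that can be written in one line.

\begin{theorem} \label{Lie}
Let $E$ be a field. Put $n=5$ if $E$ does not have characteristic $5$ and $n=7$ otherwise. Consider the Lie algebra over $E$
$$L = \langle x,y,a \mid [x,y]=0,\ [a,y]=a_n,\ [a,a_j]=0 \hbox{ for } 1 \leq j \leq n-2 \rangle,$$
where $a_0=a$ and $a_{i+1}=[a_i,x]$. Then $L'$ is nilpotent of class two and $L/L''$ is not finitely presented.
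\end{theorem}

The pro-$p$ Bieri--Strebel problem arose in \cite{Ko} in connection with coherence. A pro-$p$ group is incoherent if it has a finitely generated subgroup that is not finitely presented. Let $K$ be a free pro-$p$ group with $d(K)=2$ and let $Aut_0(K)$ be the pro-$p$ group of the automorphisms that act trivially on the Frattini quotient of $K$. Kochloukova showed in \cite[Cor.~1.6]{Ko} that $Aut_0(K)$ is incoherent or the pro-$p$ Bieri--Strebel theorem is false. Theorem \ref{counter} establishes the second alternative, and the first one holds too. For $p=2$ the next result follows from Boggi's appendix to \cite{K-V}.

\begin{theorem} \label{aut}
Let $p$ be any prime and $K$ a free pro-$p$ group with $d(K)=2$. Then $Out(K)$ contains a non-abelian free pro-$p$ subgroup and $Aut_0(K)$ is incoherent.
\end{theorem}

We explain the idea behind the first three theorems. Let $A = M'/(M')^p$ and $Q = M/M'$. If $M$ is not finitely presented, finitely many relations cannot make the derived subgroup abelian, since they kill only a finitely generated $Q$-submodule of $A \hot A$. We show that such a submodule can still be so large that the Jacobi identity kills all commutators of length three. Using a second operator to replace infinitely many commutator relations by finitely many goes back to Baumslag \cite{Ba} and Remeslennikov, and our use of the Jacobi identity resembles Dong's lemma for vertex algebras \cite{Kac}. The proof of Theorem \ref{Lie} is independent of the rest of the paper and shows the mechanism in its simplest form.

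\section{Preliminaries}

\subsection{Completed group algebras} \label{algebras}

Let $Q$ be a finitely generated abelian pro-$p$ group and $\Lambda = \F_p[[Q]]$. This is a complete Noetherian local ring, and its maximal ideal is the augmentation ideal $J$. A finitely generated $\Lambda$-module is profinite in the $J$-adic topology and all its submodules are closed. We use Nakayama's lemma in its topological form: if $X_0$ is a closed submodule of a profinite $\Lambda$-module $X$ and $X = X_0 + JX$, then $X = X_0$. Here $X$ need not be finitely generated. Our general references are \cite{R-Z} and \cite{Ma}.

The symbol $\hot$ stands for the completed tensor product over $\F_p$, which is exact. Put
$$\Lambda_2 = \Lambda \hot \Lambda = \F_p[[Q^2]], \qquad \Lambda_3 = \Lambda \hot \Lambda \hot \Lambda = \F_p[[Q^3]],$$
and let $\m_2$, $\m_3$ be the maximal ideals of these rings. We denote by $J_{12}$, $J_{13}$, $J_{23}$, $J_3$ the ideals of $\Lambda_3$ generated by the elements $g-1$, where $g$ runs through the triples $(q,q,1)$, $(q,1,q)$, $(1,q,q)$, $(1,1,q)$ respectively. Then
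\begin{equation} \label{maxideal}
\m_3 = J_{12}+J_{23}+J_3 = J_{12}+J_{13}+J_3.
\end{equation}
The ring $\Lambda$ acts on every $\Lambda_2$-module $B$ through $q \mapsto (q,q)$. We call this the diagonal action. A diagonal submodule of $B$ is a closed submodule for this action, and we call it finitely generated if it is so over $\Lambda$.

Now let $M$ be a finitely generated metabelian pro-$p$ group, $Q = M/M'$ and $A = M'/(M')^p$. Then $A$ is a finitely generated $\Lambda$-module. For a subgroup $H$ of $Q$ let $M_H$ be its preimage in $M$ and $A_H = A/(H-1)A$. There is an exact sequence
$$H_2(H,\F_p) \to A_H \to H_1(M_H,\F_p) \to H_1(H,\F_p) \to 0.$$
The dimensions of the outer terms are bounded in terms of $d(Q)$. Hence there is a constant $b$, independent of $H$, such that
\begin{equation} \label{five}
\dim_{\F_p} A_H - b \leq d(M_H) \leq \dim_{\F_p} A_H + b,
\end{equation}
where infinite values are allowed.

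\subsection{The King invariant}

Let $\F$ be an algebraic closure of $\F_p$. A continuous homomorphism $\chi : Q \to 1+t\F[[t]]$ extends to a ring homomorphism $\Z_p[[Q]] \to \F[[t]]$. For a finitely generated $\Z_p[[Q]]$-module $A$, let $\Delta(A)$ be the set of those $\chi$ whose extension vanishes on the annihilator of $A$.

\begin{theorem}[King \cite{King}] \label{King}
Let $M$ be a finitely generated pro-$p$ group with an abelian normal subgroup $A$ such that $Q = M/A$ is abelian. Then $M$ is finitely presented if and only if $\Delta(A) \cap \Delta(A)^{-1} = \{1\}$.
\end{theorem}

\subsection{The Golod--Shafarevich inequality}

We need the following case of Zelmanov's theorem.

\begin{theorem}[Zelmanov \cite{Z}] \label{Zel}
Let $U$ be a finitely generated pro-$p$ group with $d(U) \geq 3$ and $\dim_{\F_p} H_2(U,\F_p) < d(U)^2/4$. Then $U$ contains a non-abelian free pro-$p$ subgroup.
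\end{theorem}

\section{Proofs}

We keep the notation of Section \ref{algebras}. Let $B$ be a finitely generated $\Lambda_2$-module and $\varepsilon > 0$. We say that a diagonal submodule $W$ of $B$ is \emph{$\varepsilon$-dense} if for every $n \geq 1$ and every ideal $I$ of $\Lambda_3$ with $\m_3^n \subseteq I + J_3$ we have
\begin{equation} \label{dense}
J_{12}^{\lfloor \varepsilon n \rfloor} (B \hot \Lambda) \subseteq W \hot \Lambda + I (B \hot \Lambda).
\end{equation}
We say that $B$ is \emph{narrow} if for every $\varepsilon > 0$ it has a finitely generated $\varepsilon$-dense diagonal submodule. If $B$ is finitely generated under the diagonal action, then it is narrow, since we can take $W = B$.

The next result is the reason for this definition.

\begin{proposition} \label{descent}
Let $A$ be a finitely generated $\Lambda$-module, $X = A \hot A \hot A$ and $W$ a $\frac15$-dense diagonal submodule of $A \hot A$. Let $\beta : X \to \F_p$ be a continuous linear map such that $\beta(W \hot A) = 0$ and
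$$\beta(a \otimes b \otimes c) + \beta(b \otimes c \otimes a) + \beta(c \otimes a \otimes b) = 0 \quad \hbox{for all } a,b,c \in A.$$
Then $\beta = 0$.
\end{proposition}

\begin{proof}
By continuity $\beta$ vanishes on $\m_3^l X$ for large $l$. So there is a least $l \geq 0$ such that $\beta(J_{12}^l X) = 0$. Suppose that $l \geq 1$.

The second summand in the displayed identity defines a linear map that vanishes on $J_{23}^l X$, and the third defines one that vanishes on $J_{13}^l X$. Hence $\beta(IX) = 0$ for the ideal
$$I = J_{12}^l + J_{23}^l J_{13}^l.$$
By (\ref{maxideal}) the ideal $\m_3^{2l}$ lies in both $J_{12}^l + J_{23}^l + J_3$ and $J_{12}^l + J_{13}^l + J_3$. Multiplying these inclusions gives $\m_3^{4l} \subseteq I + J_3$. Since $A$ is a quotient of a finite direct sum of copies of $\Lambda$, we obtain from (\ref{dense}) that
$$J_{12}^{\lfloor 4l/5 \rfloor} X \subseteq W \hot A + IX \subseteq Ker(\beta).$$
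This contradicts the minimality of $l$. Thus $l = 0$, that is, $\beta = 0$.
\end{proof}

We give two tools for proving that a module is narrow.

\begin{lemma} \label{ext}
Let $0 \to B' \to B \to B'' \to 0$ be an exact sequence of finitely generated $\Lambda_2$-modules. If $B'$ and $B''$ are narrow, then so is $B$.
\end{lemma}

\begin{proof}
Let $W' \subseteq B'$ and $W'' \subseteq B''$ be finitely generated and $\frac{\varepsilon}{2}$-dense. Let $W$ be the diagonal submodule of $B$ generated by $W'$ and by lifts of finitely many generators of $W''$. Fix $n$ and $I$ as in (\ref{dense}), and put $i = \lfloor \varepsilon n/2 \rfloor$ and $D = W \hot \Lambda + I(B \hot \Lambda)$. Then
$$J_{12}^i (B \hot \Lambda) \subseteq D + B' \hot \Lambda \quad \hbox{and} \quad J_{12}^i (B' \hot \Lambda) \subseteq D.$$
The ideal $J_{12}^i$ is generated by finitely many products of elements $(q,q,1)-1$, and these products preserve $D$. Multiplying the first inclusion by them and using the second, we get $J_{12}^{2i}(B \hot \Lambda) \subseteq D$. Since $2i \leq \lfloor \varepsilon n \rfloor$, the submodule $W$ is $\varepsilon$-dense.
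\end{proof}

\begin{lemma} \label{criterion}
Let $B$ be a finitely generated $\Lambda_2$-module and $\fa$ an ideal of $\Lambda$ with $J^N \subseteq \fa \subseteq J$ for some $N \geq 1$. Put $Y_i = \fa^i B$, where $\fa$ acts diagonally. Suppose that for every integer $C \geq 1$ there is a finitely generated diagonal submodule $W$ of $B$ such that
\begin{equation} \label{graded}
Y_i = (W \cap Y_i) + \m_2^{C(i+1)} Y_i + Y_{i+1} \quad \hbox{for all } i \geq 0.
\end{equation}
Then $B$ is narrow.
\end{lemma}

\begin{proof}
Given $\varepsilon > 0$, choose $C \geq N/\varepsilon$ and the corresponding $W$. Since $Y_{i+1} = \fa Y_i$, Nakayama's lemma for the diagonal action allows us to omit the last summand in (\ref{graded}).

Fix $n$ and $I$ as in (\ref{dense}), and put $i = \lfloor \varepsilon n/N \rfloor$ and $Y = Y_i \hot \Lambda$. Then $Ni \leq \lfloor \varepsilon n \rfloor$, so the left-hand side of (\ref{dense}) is contained in $Y$. Also $n \leq C(i+1)$, so
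$$Y = (W \cap Y_i) \hot \Lambda + \m_3^n Y = (W \cap Y_i) \hot \Lambda + IY + J_3 Y.$$
The sum $(W \cap Y_i) \hot \Lambda + IY$ is closed and invariant under the third factor of $Q^3$. By Nakayama's lemma for the action of this factor, it equals $Y$. This proves (\ref{dense}).
\end{proof}

Next we study modules of Krull dimension one. By a \emph{branch} we mean a continuous homomorphism $\chi : Q \to 1 + tE[[t]]$, where $E$ is a finite field, such that the closed $E$-subalgebra generated by $\chi(Q)$ has finite codimension in $E[[t]]$. Such a subalgebra contains $t^jE[[t]]$ for some $j$. We write $O_\chi$ for $E[[t]]$ with $Q$ acting by multiplication through $\chi$. It is a finitely generated $\Lambda$-module.

\begin{lemma} \label{dlog}
Let $E$ be a finite field and $H$ a finitely generated subgroup of the pro-$p$ group $V = 1+tE[[t]]$. Suppose that $H$ is not procyclic. Then there are $v_1,v_2 \in V$ and a power $N$ of $p$ such that $v_1^N, v_2^N \in H$ and the logarithmic derivatives $v_1'/v_1$, $v_2'/v_2$ are linearly independent over $E$.
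\end{lemma}

\begin{proof}
The group $V$ is torsion-free and $V^{p^e} = V \cap E[[t^{p^e}]]$. The subgroups $H_e = H \cap V^{p^e}$ are open in $H$ and have trivial intersection. Choose $e$ and $w \in H_e \setminus H_{e+1}$. Then $w^{p^j} \in H_{e+j} \setminus H_{e+j+1}$ for all $j \geq 0$. If all the elementary abelian groups $H_{e+j}/H_{e+j+1}$ were cyclic, then $w$ would generate $H_e$ and $H$ would be procyclic. So one of them is not cyclic. This gives a power $N$ of $p$ and elements $v_1,v_2 \in V$, independent modulo $V^p$, such that $v_1^N,v_2^N \in H$.

The homomorphism $v \mapsto v'/v$ has kernel $V^p$, so $v_1'/v_1$ and $v_2'/v_2$ are linearly independent over $\F_p$. Every $v \in V$ is a product $\prod_{i \geq 1}(1-c_it^i)$ with $c_i \in E$. The coefficient of $t^n$ in $tv'/v$ is $b_n = -\sum_{i \mid n} i c_i^{n/i}$, and so $b_{pn} = b_n^p$. If $v_2'/v_2 = c\, v_1'/v_1$ with $c \in E$, then applying this identity to both series gives $c^p = c$. Then $c \in \F_p$, a contradiction.
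\end{proof}

\begin{proposition} \label{curves}
Let $\chi$ and $\psi$ be branches and suppose that $\chi(Q)$ is not procyclic. Then $O_\chi \hot O_\psi$ is narrow.
\end{proposition}

\begin{proof}
A tensor product of two finite fields over $\F_p$ is a product of finite fields, and extending the coefficient field of a branch gives a branch with isomorphic image. So by Lemma \ref{ext} it suffices to treat the following situation: $\chi$ and $\psi$ have the same coefficient field $E$, and $(q_1,q_2) \in Q^2$ acts on $B = E[[s,t]]$ as multiplication by $\chi(q_1)(s)\,\psi(q_2)(t)$. Let $\n = (s,t)$ and let $\theta : \Lambda \to B$ be the ring homomorphism that gives the diagonal action. If $B/\theta(J)B$ is finite, then $B$ is finitely generated under the diagonal action and we are done. So we assume that $\theta(J)$ lies in a prime ideal $\mathfrak{q} \neq \n$ of $B$.

\emph{Step 1. We may assume that $\theta(J)$ lies in exactly two prime ideals, $\n$ and $(\delta)$, where $\delta = s-t$, and that $\psi = \chi^{-1}$.}

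In the domain $B/\mathfrak{q}$ we have $\chi(q)(s) = \psi(q)(t)^{-1}$ for all $q \in Q$. Since $\chi$ and $\psi$ are non-trivial, if one of $s,t$ lies in $\mathfrak{q}$ then so does the other. Hence neither does, and $E[[s]]$ and $E[[t]]$ embed in $B/\mathfrak{q}$. The elements $\chi(q)(s)$ and the elements $\psi(q)(t)$ generate the same closed $E$-subalgebra $R$ of $B/\mathfrak{q}$. It has finite codimension in both $E[[s]]$ and $E[[t]]$, so both rings are the integral closure of $R$ in its field of fractions. Therefore they coincide, and $\mathfrak{q} = (s - \sigma(t))$ for a uniformizer $\sigma(t)$ of $E[[t]]$. After a change of the variable $s$ we have $\mathfrak{q} = (\delta)$, and then $\psi = \chi^{-1}$.

By the same argument any prime other than $\n$ that contains $\theta(J)$ has the form $(s-\sigma(t))$, where now the substitution $t \mapsto \sigma(t)$ fixes every $\chi(q)$. It then fixes $t^j$ for all large $j$, so $\sigma(t) = t$.

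\emph{Step 2. The filtration.}

Apply Lemma \ref{dlog} to $\chi(Q)$. Choose $q_1,q_2 \in Q$ with $\chi(q_j) = v_j^N$ and put $f_j = v_j'/v_j$. Then
\begin{equation} \label{lead}
\theta(q_j-1) = \Big( \frac{v_j(s)}{v_j(t)} - 1 \Big)^N \equiv \delta^N f_j(t)^N \pmod{\delta^{N+1}}, \qquad j = 1,2.
\end{equation}
Since $E$ is perfect, $f_1^N$ and $f_2^N$ are linearly independent over $E$. Define
$$\fa = (q_1-1,\, q_2-1) + J^N, \qquad Y_i = \theta(\fa)^i B, \qquad Z = \bigoplus_{i \geq 0} Y_i/Y_{i+1}.$$
Then $Z$ is a Noetherian graded ring. Choose generators $u_1,\ldots,u_r$ of the ideal $\fa$ that include $q_1-1$ and $q_2-1$. Let $U_j \in Z_1$ be the class of $\theta(u_j)$ and let $S = E[U_1,\ldots,U_r] \subseteq Z$. Note that $Z = Z_0 S$.

We have $Y_i \subseteq \delta^{Ni}B$. For $y \in Y_i$ let $\lambda_i(y)$ be the image of $y/\delta^{Ni}$ in $B/\delta B = E[[t]]$. By (\ref{lead}) the ideal $\lambda_1(Y_1)$ is non-zero, say $\lambda_1(Y_1) = t^mE[[t]]$. Then $\lambda_i(Y_i) = t^{mi}E[[t]]$, and the maps $y \mapsto t^{-mi}\lambda_i(y)T^i$ define an epimorphism of graded rings
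$$\lambda : Z \to \overline{Z} = E[[t]][T].$$
Write $\lambda(U_j) = h_jT$. The $h_j$ generate the unit ideal of $E[[t]]$, and by (\ref{lead}) their $E$-span has dimension at least two. So this span contains a unit $h$ and an element $hg$ with $0 \neq g \in tE[[t]]$.

\emph{Step 3. The graded module $Z$ is good, in the following sense.}

Call a finitely generated graded $Z$-module $X = \bigoplus_{i \geq 0} X_i$ \emph{good} if for every $C \geq 2$ it has a finitely generated graded $S$-submodule $X^0$ such that
$$X_i = X^0_i + \n^{C(i+1)}X_i \quad \hbox{for all } i \geq 0.$$
Quotients and extensions of good modules are good. Raising all degrees by a constant also preserves this property, because $C$ is arbitrary.

We show first that $\overline{Z}$ is good. Given $C \geq 2$, let $\tau \in gE[[g]]$ be the solution of
$$\tau + \tau^C = g.$$
If $\mu$ is the order of $g$ in $t$, then $E[[t]] = \bigoplus_{0 \leq l < \mu} t^l E[[\tau]]$. Let $X^0$ be the $S$-submodule of $\overline{Z}$ generated by the elements $t^l\tau^j$ with $0 \leq l < \mu$ and $0 \leq j < C$. Since $\lambda(S)$ contains $hT$ and $hgT$, the component $X^0_i$ contains $h^i t^l \tau^j g^k T^i$ for $0 \leq k \leq i$. Now $\tau^jg^k$ is a monic polynomial in $\tau$ of degree $j+Ck$, and these degrees run through all of $0,1,\ldots,C(i+1)-1$. As $h$ is a unit, it follows that $\overline{Z}_i = X^0_i + \tau^{C(i+1)}\overline{Z}_i$. Since $t$ divides $\tau$, the module $\overline{Z}$ is good.

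The graded module $Z$ has a finite filtration whose factors are, up to raising degrees, of the form $Z/\mathfrak{p}$ with $\mathfrak{p}$ a homogeneous prime ideal. It suffices to show that each $Z/\mathfrak{p}$ is good. By Step 1 the preimage of $\mathfrak{p} \cap Z_0$ in $B$ is $\n$ or $(\delta)$. In the first case $Z/\mathfrak{p}$ is a cyclic $S$-module, so it is good. In the second case we claim that $Z/\mathfrak{p}$ is a quotient of $\overline{Z}$. Indeed, let $y \in Y_i$ with $\lambda_i(y) = 0$. In the localization of $B$ at $(\delta)$ the ideal $Y_i$ becomes $(\delta^{Ni})$, so $by \in \delta Y_i$ for some $b \in B \setminus (\delta)$. The image of $\delta$ lies in $\mathfrak{p}$ and the image of $b$ does not. Hence the class of $y$ in $Z_i$ lies in $\mathfrak{p}$, as claimed. Thus $Z$ is good.

\emph{Step 4. Conclusion.}

Choose $c \geq 2$ with $\n^c \subseteq \m_2B$. Given $C \geq 1$, let $X^0 \subseteq Z$ be given by Step 3 for the constant $cC$. Lift finitely many homogeneous generators of $X^0$ to the corresponding ideals $Y_i$, and let $W$ be the diagonal submodule of $B$ generated by the $E$-multiples of these lifts. It is finitely generated, because $E$ is finite. Multiplication by $U_j$ is induced by the diagonal action of $u_j$, so the image of $W \cap Y_i$ in $Z_i$ contains $X^0_i$. Therefore (\ref{graded}) holds, and $B$ is narrow by Lemma \ref{criterion}.
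\end{proof}

\begin{proposition} \label{cover}
Let $M$ be a finitely generated metabelian pro-$p$ group, $Q = M/M'$ and $A = M'/(M')^p$. Suppose that the $\Lambda$-module $A$ has a finite filtration in which every factor is finite or is isomorphic to $O_\chi$ for a branch $\chi$ such that $\chi(Q)$ is not procyclic. Then $M \simeq G/G''$ for a finitely presented pro-$p$ group $G$ with $\gamma_3(G') = 1$.
\end{proposition}

\begin{proof}
The $\Lambda_2$-module $A \hot A$ has a finite filtration whose factors are the tensor products of two factors of $A$. Suppose that one of the two is finite. An open subgroup of $Q$ acts trivially on it, so the tensor product is finitely generated under the diagonal action and hence narrow. The remaining factors are narrow by Proposition \ref{curves}. By Lemma \ref{ext} the module $A \hot A$ has a finitely generated $\frac15$-dense diagonal submodule $W$.

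Write $M = F/R$, where $F$ is a finitely generated free pro-$p$ group. The module $F'/F''$ is finitely generated over the Noetherian ring $\Z_p[[F/F']]$, so $R/F''$ is finitely generated as a normal subgroup of $F/F''$. Taking lifts of its generators as relators, we obtain a finitely presented pro-$p$ group $G_1$ with $G_1/G_1'' = M$.

For a pro-$p$ group $N$ put $L_i(N) = \gamma_i(N)/\gamma_i(N)^p\gamma_{i+1}(N)$. The group commutator makes $\bigoplus_i L_i(N)$ a Lie algebra over $\F_p$. We have $L_1(G_1') = A$, and the bracket gives a continuous map $A \hot A \to L_2(G_1')$. It takes the diagonal action of $Q$ to the action induced by conjugation. Choose $w_1,\ldots,w_k \in G_1''$ that represent the images of a finite generating set of $W$. Let $G$ be the quotient of $G_1$ by the normal closure of $w_1,\ldots,w_k$. Then $G$ is finitely presented and $G/G'' = M$.

Put $N = G'$. Then $L_1(N) = A$, and the bracket $A \hot A \to L_2(N)$ vanishes on $W$. The continuous map
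$$A \hot A \hot A \to L_3(N), \qquad a \otimes b \otimes c \mapsto [[a,b],c],$$
is surjective, vanishes on $W \hot A$ and satisfies the Jacobi identity. By Proposition \ref{descent} its composition with any continuous linear map $L_3(N) \to \F_p$ is zero. Hence $L_3(N) = 0$. So the abelian pro-$p$ group $\gamma_3(N)/\gamma_4(N)$ is equal to its own $p$-th power and is therefore trivial. The lower central series of a pro-$p$ group has trivial intersection, so $\gamma_3(N) = 1$.
\end{proof}

\medskip
{\bf Proof of Theorem \ref{counter}}

Let $F$ be the free pro-$p$ group with basis $x,y$ and $Q = F/F' \simeq \Z_p^2$. By the Magnus embedding, $F'/F''$ is a free $\Z_p[[Q]]$-module of rank one. So $F$ has a metabelian quotient $M$ with $M/M' = Q$ and
$$M' \simeq \Lambda/(ff^*), \qquad f = (y-1)-(x-1)^{p+1}, \quad f^* = (y^{-1}-1)-(x^{-1}-1)^{p+1}.$$
Define $\chi : Q \to 1+t\F_p[[t]]$ by $\chi(x) = 1+t$ and $\chi(y) = 1+t^{p+1}$. Then $\chi$ and $\chi^{-1}$ are branches, $\Lambda/(f) \simeq O_\chi$ and $\Lambda/(f^*) \simeq O_{\chi^{-1}}$. These two modules are the factors of the filtration $0 \subset fM' \subset M'$.

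For $0 \neq \alpha \in \Z_p$ the order in $t$ of $\chi(x)^\alpha - 1$ is a power of $p$, while the order of $\chi(y)^\alpha - 1$ is $p+1$ times a power of $p$. Hence $\chi$ is injective. By Proposition \ref{cover} we have $M \simeq G/G''$ for a finitely presented pro-$p$ group $G$ with $\gamma_3(G') = 1$, and $d(G) = d(Q) = 2$.

Both $\chi$ and $\chi^{-1}$ belong to $\Delta(M')$. By Theorem \ref{King} the group $M$ is not finitely presented. In particular $G'' \neq 1$, so $G'$ has class exactly two. \qed

\medskip
{\bf Proof of Theorem \ref{main}}

Put $Q = M/M'$ and $A = M'/(M')^p$. The implication $4) \Rightarrow 1)$ holds because the group $G$ in 4) is soluble.

$1) \Rightarrow 2)$. We recall Wilson's argument. Let $G$ be a finitely presented pro-$p$ group without non-abelian free pro-$p$ subgroups that maps onto $M$, and let $r = \dim_{\F_p} H_2(G,\F_p)$. Let $U$ be an open subgroup of $G$ of index $n$. The module $\F_p[G/U]$ has $n$ composition factors, all trivial, so $\dim_{\F_p} H_2(U,\F_p) \leq rn$ by Shapiro's lemma. Theorem \ref{Zel} gives $d(U) \leq \max\{2, 2\sqrt{rn}\}$. The same bound then holds for the open subgroups of $M$ of index $n$.

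$2) \Rightarrow 3)$. Let $H$ be a subgroup of $Q$ with $Q/H \simeq \Z_p^k$ and let $e$ be the Krull dimension of $A_H$. The subgroup $Q_j = HQ^{p^j}$ has index $p^{jk}$ in $Q$, and $A_{Q_j}$ maps onto $A_H/J^{p^j}A_H$. If $e > 0$, the dimension of the last space is at least a positive constant times $p^{je}$, by the Hilbert--Samuel theorem. Comparing 2) with (\ref{five}) for the subgroups $Q_j$, we obtain
$$e \leq k/2.$$
For $k = 1$ this says that $A_H$ is finite, so $M_H$ is finitely generated by (\ref{five}). Every normal subgroup of $M$ with quotient $\Z_p$ is such an $M_H$. Next let $H$ be the torsion subgroup of $Q$. Then $H-1$ generates a nilpotent ideal of $\Lambda$, so $e = \kappa(M)$. If $Q$ has torsion-free rank at most 3, we get $\kappa(M) \leq 1$. Otherwise $\kappa(M) \leq 1$ by hypothesis.

$3) \Rightarrow 4)$. The module $A$ has a finite filtration with factors $\Lambda/P$, where the $P$ are prime ideals in the support of $A$. Each factor is $\F_p$ or a complete local domain of dimension one. In the second case its normalization is a finitely generated $\Lambda/P$-module and a complete discrete valuation ring, so it has the form $E[[t]]$ with $E$ finite. The map $\Lambda \to E[[t]]$ restricts to a branch $\chi$ on $Q$. The conductor $t^jE[[t]]$ is a submodule of finite index in $\Lambda/P$, and it is isomorphic to $O_\chi$.

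Suppose that $\chi(Q)$ is procyclic and put $H = Ker(\chi)$. Then $Q/H \simeq \Z_p$ and $H-1 \subseteq P$. Hence $P$ lies in the support of $A_H$, so $A_H$ is infinite. By (\ref{five}) the group $M_H$ is not finitely generated, contrary to 3). Thus Proposition \ref{cover} applies and gives 4). \qed

\medskip
{\bf Proof of Theorem \ref{Lie}}

The algebra $L$ is graded by the degree in $a$. It is also graded by weight, where $x,y,a$ have weights $1,n,0$. Let $N$ be the ideal generated by $a$ and $N_i$ its component of degree $i$ in $a$. Since $[a_i,x] = a_{i+1}$ and $[a_i,y] = a_{i+n}$, the Lie algebra $N$ is generated by the $a_i$. Note that $L' \subseteq N$. We show that $N_3 = 0$.

Let $W$ be the kernel of the linear map $E[r,s] \to N_2$ given by $r^is^j \mapsto [a_i,a_j]$. It contains $s^j$ for $0 \leq j \leq n-2$. It is stable under multiplication by $\delta = r+s$ and by $r^n+s^n$, since these correspond to the actions of $x$ and $y$. As $n$ is odd,
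$$r^n+s^n \equiv n\,\delta s^{n-1} \pmod{\delta^2},$$
and $n \neq 0$ in $E$. Consider the products $\delta^{l-1-i}(r^n+s^n)^is^j \in W$ with $0 \leq i \leq l-1$ and $0 \leq j \leq n-2$. They show that
\begin{equation} \label{LieW}
\delta^{l-1}s^k \in W + \delta^lE[r,s] \quad \hbox{for all } l \geq 1 \hbox{ and } 0 \leq k < (n-1)l.
\end{equation}

Fix $d \geq 0$. Let $\beta : E[r,s,t] \to N_3$ be the linear map that sends $r^is^jt^k$ to $[[a_i,a_j],a_k]$ if $i+j+k = d$ and to zero otherwise. Its image is the component of $N_3$ of weight $d$. Since $W$ is graded, $\beta$ vanishes on $Wt^k$ for all $k$. Let $l \geq 0$ be the least integer such that $\beta$ vanishes on the ideal $(\delta^l)$, and suppose that $l \geq 1$. By the Jacobi identity $\beta$ vanishes on the ideal
$$I = \big(\delta^l,\ (r+t)^l(s+t)^l\big).$$
Since $s-t = \delta-(r+t)$, this ideal contains $(s-t)^{2l}(s+t)^l$, which is monic in $s$ of degree $3l$. So modulo $I$ the ideal $(\delta^{l-1})$ is spanned by the elements $\delta^{l-1}s^jt^k$ with $j < 3l$. By (\ref{LieW}) the map $\beta$ kills all of them, which contradicts the minimality of $l$. Hence $\beta = 0$ for every $d$. Thus $N_3 = 0$ and $L'$ is nilpotent of class at most two.

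For odd $d \geq n$ consider the Lie algebra with basis $z, b_0, b_1, \ldots$, in which $z$ is central, $[b_i,b_j] = (-1)^iz$ if $i+j = d$, and $[b_i,b_j] = 0$ otherwise. Since $1$ and $n$ are odd, the maps $b_i \mapsto b_{i+1}$ and $b_i \mapsto b_{i+n}$ extend to commuting derivations that kill $z$. There is a homomorphism from $L$ to the resulting semidirect product that sends $a$ to $b_0$ and $x,y$ to these derivations. It kills the components of $N_2$ of weight different from $d$, and it does not kill $[a_1,a_{d-1}] \in L''$. Now $L'' \subseteq N_2$, and any finite subset of $L''$ is killed when $d$ is large. So $L''$ is not finitely generated as an ideal of $L$, and $L/L''$ is not finitely presented. \qed

\medskip
{\bf Proof of Theorem \ref{aut}}

Let $x,y$ be a basis of $K$. Identify $\F_p[[K]]$ with $\F_p\langle\langle X,Y \rangle\rangle$, where $x = 1+X$ and $y = 1+Y$. Put $c_0 = y$ and $c_{j+1} = [x,c_j]$. For $i = 0,1$ define $\sigma_i \in Aut_0(K)$ by
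$$\sigma_i(x) = x, \qquad \sigma_i(y) = [c_{3-i},c_i]\,y.$$
The operator $\sigma_i-1$ on $\F_p\langle\langle X,Y \rangle\rangle$ raises degrees by at least 4. Its lowest homogeneous part is the derivation $D_i$ with
$$D_i(X) = 0, \qquad D_i(Y) = [(\mathrm{ad}\,X)^{3-i}Y,\, (\mathrm{ad}\,X)^iY].$$

Order the monomials of each degree lexicographically, with $X > Y$. The leading monomial of $D_i(Y)$ is $X^{3-i}YX^iY$. If a monomial $u$ involves $Y$, the leading monomial of $D_i(u)$ is obtained by substituting this word for the first $Y$ in $u$. This substitution strictly preserves the order. By induction the leading monomial of $D_{i_k} \cdots D_{i_1}(Y)$ is
$$X^{3k-(i_1+\cdots+i_k)}\, Y X^{i_k} Y X^{i_{k-1}} Y \cdots X^{i_1} Y.$$
It determines the sequence $i_1,\ldots,i_k$. Hence $P(D_0,D_1)(Y) \neq 0$ for every non-zero homogeneous non-commutative polynomial $P$ over $\F_p$.

Let $\Phi$ be the free pro-$p$ group with basis $z_0,z_1$, and let it act on $K$ through $z_i \mapsto \sigma_i$. Let $1 \neq g \in \Phi$. Expand $g-1$ as a power series in $z_0-1$ and $z_1-1$, and let $P$ be its lowest non-zero homogeneous part. Then the lowest part of $(g-1)(Y)$ is $P(D_0,D_1)(Y) \neq 0$. So $\Phi$ acts faithfully.

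Suppose that $g \in \Phi$ acts as an inner automorphism. It fixes $x$, so it is conjugation by $x^\alpha$ for some $\alpha \in \Z_p$. As $\Phi$ acts trivially on $K/\gamma_3(K)$, we have $\alpha = 0$ and $g = 1$. Thus $\Phi$ embeds in $Out(K)$. By \cite[Cor.~1.5]{Ko}, the existence of a non-abelian free pro-$p$ subgroup in $Out(K)$ implies that $Aut_0(K)$ is incoherent. \qed

\end{document}
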